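\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\title{An exponential lower bound for the Ulrich ranks of Veronese varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\coef}{coef}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ur}{Ur}
\DeclareMathOperator{\uc}{uc}

\def\CC{{\mathbb{C}}} \def\NN{{\mathbb{N}}} \def\PP{{\mathbb{P}}}
\def\QQ{{\mathbb{Q}}} \def\ZZ{{\mathbb{Z}}}
\def\cC{{\mathcal{C}}} \def\cE{{\mathcal{E}}} \def\cF{{\mathcal{F}}}
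\def\cG{{\mathcal{G}}} \def\cH{{\mathcal{H}}} \def\cN{{\mathcal{N}}}
\def\cO{{\mathcal{O}}} \def\cP{{\mathcal{P}}} \def\cQ{{\mathcal{Q}}}
\def\cS{{\mathcal{S}}} \def\cU{{\mathcal{U}}}
\def\SL{\mathrm{SL}}
\def\RG{\mathrm{R}\Gamma}

\begin{document}

\begin{abstract}
We prove that the rank of an Ulrich bundle on the $d$-th Veronese embedding of $\PP^n$, for $d \ge 2$, is at least exponential in $n$, with constants independent of $d$. The same bound holds for high multiples of a polarization on complete intersections and on very general abelian varieties, and a version of it holds for all supernatural bundles. In the other direction, for fixed $d$ we lower the upper bound $n!$ to roughly its square root, and we determine the Ulrich ranks of the quadratic Veronese fivefold.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n$, embedded by a very ample divisor $D$. A vector bundle $\cU \ne 0$ on $X$ is called Ulrich if $\cU(-D),\ldots,\cU(-nD)$ have no cohomology. Following \cite{FP}, we write $\Ur(X)$ for the set of ranks of these bundles. Its minimum
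\[
\uc(X)=\min \Ur(X)
\]
is the Ulrich complexity of $X$, see \cite{BES}. The set $\Ur(X)$ can be empty, by recent examples of Anghel \cite{anghel}. When it is not, the basic problem is to understand how large $\uc(X)$ is.

We study this problem for the $d$-th Veronese embedding $X^n_d$ of $\PP^n$. This case goes back to Eisenbud and Schreyer \cite{ES03}, who turn an Ulrich bundle of rank $r$ on $X^n_d$ into a determinantal formula for the $r$-th power of the resultant of $n+1$ forms of degree $d$. The Hilbert polynomial of such a bundle takes integer values, and by \cite[Corollary 5.3]{ES03} this forces $r$ to be a multiple of the largest divisor of $n!$ all of whose prime factors divide $d$. Call such an $r$ admissible. The ranks $n!$ and $d^{\binom n2}$ occur, by \cite[Theorem 6.1]{ES09} and \cite[Corollary 5.7]{ES03}. Taking direct sums, all sufficiently large admissible ranks occur. What is not known is where $\Ur(X^n_d)$ begins.

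In low dimension it begins at once. Every admissible $r \ge 2$ occurs for $n=2$ by \cite{CMR18}, and for $n=3$ by the theorem of Faenzi and Pretti \cite{FP}, which settles a conjecture of Costa and Mir\'o-Roig \cite{CMR21}. For $n \ge 4$ and $d \ge 2$, Lopez and Raychaudhury \cite{LR} proved that $\uc(X^n_d) \ge 4$. As far as we know, this is the best lower bound available when $d$ has no prime factor $p \le n$, in which case every rank is admissible. Our main result is that the growth is at least exponential, whatever the arithmetic of $d$.

\begin{theorem}\label{main-1}
Let $n \ge 1$ and $d \ge 2$. The rank $r$ of any Ulrich bundle on $X^n_d$ satisfies
\[
r > \frac 17 \left(\frac{21}{20}\right)^n \qquad \mbox{and} \qquad r > \frac n2.
\]
\end{theorem}

For instance, if $d>n$ is prime, then exponentially many admissible ranks are missing from $\Ur(X^n_d)$. This phenomenon is not confined to projective space.

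\begin{theorem}\label{main-2}
Let $X$ be a smooth projective variety of dimension $n \ge 2$ and let $H$ be an ample and globally generated divisor on $X$. Assume that, for $k<n/2$, all algebraic classes in $H^{2k}(X,\QQ)$ are multiples of $H^k$. Then there is $d_0$ such that, for all $d \ge d_0$, any bundle on $X$ which is Ulrich for $dH$ has rank greater than $\frac 17 (\frac{21}{20})^n$.
\end{theorem}

The assumption holds for all smooth complete intersections, by the Lefschetz theorem, and for very general polarized abelian varieties, by \cite{mattuck}. On complete intersections of dimension at least $5$, ranks $r \le 3$ were excluded for all $d \ge 2$ in \cite{LR}. Recall also that, on any smooth surface, all high multiples of a polarization admit Ulrich bundles of rank $2$, by Coskun and Huizenga \cite{CH}. Any extension of their result to dimension $n$ thus needs ranks exponential in $n$, even if one is free to choose the multiple.

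Here is the idea of the proof. The vanishing that defines an Ulrich bundle $\cU$ on $X^n_d$ determines the class of $\cU$ in rational K-theory up to the factor $r$. So $\chi(\cU \otimes \cU^\vee(t))=r^2P(t)$, for a polynomial $P$ depending only on $n$ and $d$. The same vanishing bounds the regularity of $\cU$ and of $\cU^\vee$, and it follows that $\cU \otimes \cU^\vee(t)$ has no higher cohomology for $t=nd-n-1$. For this $t$, the multiples of the identity of $\cU$ give
\[
r^2P(t) = h^0(\cU \otimes \cU^\vee(t)) \ge h^0(\cO_{\PP^n}(t)).
\]
The ratio $P(t)/h^0(\cO_{\PP^n}(t))$ tends to $1$ as $t$ goes to infinity, so very large twists give no information. But $t=nd-n-1$ is small enough for this ratio to be exponentially small in $n$.

Playing a tensor square against a term of lower order in the rank is reminiscent of Walker's proof of the total rank conjecture \cite{walker}. The recent bounds on the Ulrich complexity of hypersurfaces rest on other ideas. Those of Lopez, Raychaudhury and Takahashi \cite{LRT} come from the vanishing of Chern classes above the rank and are linear in $n$. Our bound $r>n/2$ is in their spirit. Those of Dhillon, Ramanathan and Visscher \cite{DRV} are divisibility statements and depend on the small prime factors of the degree.

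The argument applies to all supernatural bundles, which span the extremal rays in Boij--S\"oderberg theory, see \cite{ES09}. These are the vector bundles $\cE \ne 0$ on $\PP^n$ with $H^*(\cE(z_j))=0$ for $n$ integers $z_1>\cdots>z_n$, called the roots of $\cE$. Ulrich bundles on $X^n_d$ correspond to $z_j=-jd$. To measure how far the roots are from being consecutive, we set
\[
\nu = \frac 1n \sum_{i<j}\big((z_i+i)-(z_j+j)\big)^2.
\]

\begin{theorem}\label{main-3}
Let $\cE$ be a supernatural bundle of rank $r$ on $\PP^n$, with $n \ge 2$.
\begin{enumerate}[label=\roman*)]
\item We have $\displaystyle r^2 \ge \frac 1{n+1} \exp\left(\frac{\nu}{4(z_1-z_n)^2}\right)$.
\item If the roots form exactly two maximal strings of consecutive integers, of lengths $k$ and $n-k$, then $r^2 \ge \binom nk$.
\end{enumerate}
\end{theorem}

In the second case, the bundles of \cite[Theorem 6.1]{ES09} have rank $\binom nk$. So the logarithm of the smallest rank is determined up to a factor $2$.

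Our last result is about existence.

\begin{theorem}\label{main-4}
The following statements hold.
\begin{enumerate}[label=\roman*)]
\item There is an absolute constant $C$ such that, for $2 \le d \le n$,
\[
\log \uc(X^n_d) \le \frac n2 \log n + C n \sqrt{\log n \log d}.
\]
In particular $\uc(X^n_d) \le (n!)^{1/2+o(1)}$ when $d$ is fixed and $n$ grows.
\item There is an Ulrich bundle of rank $8$ on $X^5_2$, and $\Ur(X^5_2)=8\NN^*$.
\end{enumerate}
\end{theorem}

The first part comes from projecting Grassmannians to $\PP^n$. The homogeneous bundles we use are the analogues, for the polarization $\cO(d)$, of those of Costa and Mir\'o-Roig \cite{CMR15}. The second part answers the question in \cite[Remark 3]{FP}, where rank $16$ is constructed and the ranks $8k$, for $k<15$ odd, are left open. We borrow from that paper the idea of letting $\SL_2$ act by binary forms, and combine it with the exterior algebra methods of \cite{EFS}.

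\begin{remark}
These results do not determine $\Ur(X^n_d)$ in general. For fixed $d$, we do not know whether $\log \uc(X^n_d)$ has order $n$, order $n \log n$, or something in between. No exponential upper bound can be uniform in $d$, since $\uc(X^n_d)=n!$ when $n!$ divides $d$. We have no reason to think that the base $21/20$ is optimal.
\end{remark}

\section{Proof of the main results}

We first prove the inequality on the endomorphism bundle. The next two subsections evaluate it, for Ulrich bundles and then for arbitrary roots. Two further subsections contain the constructions, and the theorems are deduced in the last one.

Throughout, $u=1-[\cO_{\PP^n}(-1)]$, so that $K(\PP^n)_\QQ=\QQ[u]/(u^{n+1})$. The class $u^k$ is that of a linear subspace of codimension $k$, hence
\begin{equation}\label{basis}
\chi(u^k \cdot [\cO_{\PP^n}(t)])=\binom{t+n-k}{n-k}, \qquad \mbox{for $0 \le k \le n$}.
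\end{equation}
In particular a class is determined by its Hilbert polynomial. We will often use the following remark. Let $Y$ be smooth of dimension $n$, let $\pi : Y \to \PP^n$ be finite of degree $\delta$, and let $\cU$ be Ulrich of rank $r$ for $\pi^*\cO_{\PP^n}(d)$. Then $\pi_*\cU$ is an Ulrich bundle of rank $\delta r$ on $X^n_d$, by flatness of $\pi$ and the projection formula.

\subsection{Regularity of the endomorphism bundle}

The first part of the next lemma is well known, see \cite[Theorem 6.4]{ES09}.

\begin{lemma}\label{key}
Let $\cE$ be a supernatural bundle on $\PP^n$ with roots $z_1>\cdots>z_n$ and set $a=z_1-z_n-n+1$.
\begin{enumerate}[label=\roman*)]
\item For $1 \le i \le n$ and $t \ge z_i$, we have $H^i(\cE(t))=0$.
\item For $t \ge a-1$, we have $\chi(\cE \otimes \cE^\vee(t)) \ge h^0(\cO_{\PP^n}(t))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Koszul complex on the coordinates shows that $H^i(\cE(t+1))=0$ as soon as $H^{i+j}(\cE(t-j))=0$ for $0 \le j \le n-i$. If $t \ge z_i$, then $t-j \ge z_{i+j}$. So i) follows by descending induction on $i$ and ascending induction on $t$, starting from $t=z_i$.

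Since $z_1+1-i \ge z_i$, the bundle $\cE(z_1+1)$ is $0$-regular. By Serre duality $\cE^\vee$ is supernatural with roots $-z_j-n-1$, so $\cE^\vee(-z_n-n)$ is $0$-regular too. The tensor product of two $0$-regular vector bundles on $\PP^n$ is $0$-regular, see \cite[Proposition 1.8.9]{lazarsfeld}. Hence $\cE \otimes \cE^\vee(a)$ is $0$-regular, and $\cE \otimes \cE^\vee(t)$ has no higher cohomology for $t \ge a-1$. The identity of $\cE$ embeds $\cO_{\PP^n}(t)$ in this bundle, which gives ii).
\end{proof}

\subsection{The class of an Ulrich bundle}

Fix $d \ge 2$ and put $w=1-(1-u)^d$, the class of a hypersurface of degree $d$. Then $\QQ[[u]]=\QQ[[w]]$, and $u=w\varphi_d(w)/d$, where
\[
\varphi_d(w)=d\,\frac{1-(1-w)^{1/d}}{w}=\sum_{k \ge 0}\frac{w^k}{(k+1)!}\prod_{j=1}^k\left(j-\frac 1d\right).
\]
The coefficients of $\varphi_d$ are positive. As $d$ grows, they increase to those of $\varphi_\infty(w)=-\log(1-w)/w$. We write $\coef_k(f)$ for the coefficient of $w^k$ in a series $f$.

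\begin{lemma}\label{class}
For any $\xi \in K(\PP^n)_\QQ$ we have
\begin{equation}\label{chi}
\chi(\xi \cdot [\cO_{\PP^n}(-d)])=d^n \coef_n(\xi\, \varphi_d^{-n-1}).
\end{equation}
An Ulrich bundle of rank $r$ on $X^n_d$ has class $r\varphi_d^{n+1}$.
\end{lemma}

\begin{proof}
By \eqref{basis}, $\chi(u^k)=1$ for $0 \le k \le n$. Since $\log(1-w)=d\log(1-u)$, a change of variable gives
\[
\chi(\xi)=\Res_{u=0} \frac{\xi}{u^{n+1}}\,\frac{\mathrm{d}u}{1-u}
= d^n \Res_{w=0} \frac{\xi\,\varphi_d^{-n-1}}{w^{n+1}}\,\frac{\mathrm{d}w}{1-w}.
\]
Replacing $\xi$ with $\xi(1-w)$, we get \eqref{chi}.

If $\cU$ is Ulrich, then \eqref{chi} shows that $\coef_n\big([\cU]\varphi_d^{-n-1}(1-w)^{j}\big)=0$ for $0 \le j \le n-1$. These powers of $1-w$ span the polynomials of degree less than $n$. So $[\cU]\varphi_d^{-n-1}$ is constant modulo $w^{n+1}$, and the constant is the rank.
\end{proof}

We now carry out the numerical estimates. Set
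\[
g=\log \frac 72=1.2527\ldots, \qquad \kappa=\frac{25e}{49g}=1.1070\ldots, \qquad R_n=\frac{\kappa^n}{7\sqrt n}.
\]

\begin{lemma}\label{estimate}
For all $n \ge 1$ and $d \ge 2$ we have:
\begin{enumerate}[label=\roman*)]
\item $\binom{nd-1}{n} > R_n\, d^n \coef_n(\varphi_d^{n+1})$;
\item $n^{n-1}/(n-1)! > R_n \coef_{n-1}(\varphi_\infty^{n+2})$;
\item $\sqrt{R_n} > \frac 17 (\frac{21}{20})^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $B=(d/(d-1))^{d-1}$. We use Stirling's formula in the form $1 \le m!/(\sqrt{2\pi m}\,(m/e)^m) \le e^{1/12}$ for $m \ge 1$. As $e^{-1/6}/\sqrt{2\pi}>1/3$, it gives
\[
\binom{nd-1}{n}=\Big(1-\frac 1d\Big)\binom{nd}{n} > \frac{\sqrt{1-1/d}}{3\sqrt n}\,(dB)^n.
\]
For $0<s<1$, positivity of the coefficients gives $\coef_n(\varphi_d^{n+1}) \le \varphi_d(s)^{n+1}s^{-n}$. So for i) it suffices to find $s$ such that
\begin{equation}\label{two}
\frac{\sqrt{1-1/d}}{3\varphi_d(s)} \ge \frac 17 \qquad \mbox{and} \qquad \frac{sB}{\varphi_d(s)} \ge \kappa.
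\end{equation}
For $d=2$ take $s=8/9$. Then $\varphi_2(s)=3/2$, the left-hand sides are $\sqrt 2/9$ and $32/27$, and \eqref{two} holds.

For $d \ge 3$ take $s=5/7=1-e^{-g}$. Then $\varphi_d(s) \le \varphi_\infty(s)=g/s<1.76$, which gives the first inequality. For the second one, put $x=g/d$, so that
\[
\frac{sB}{\varphi_d(s)}=\kappa \cdot \frac Be \cdot \frac{x}{1-e^{-x}}.
\]
We have
\begin{align*}
\log \frac Be &= -\sum_{k \ge 1}\frac 1{k(k+1)d^k} \ge -\frac 1{2d}-\frac 1{6d(d-1)},\\
\log \frac x{1-e^{-x}} &= \frac x2-\log\frac{\sinh(x/2)}{x/2} \ge \frac x2-\frac{x^2}{24}.
\end{align*}
The sum of these two lower bounds, multiplied by $d$, equals
\[
\frac{g-1}2-\frac{g^2}{24d}-\frac 1{6(d-1)} > \frac 18-\frac 1{45}-\frac 1{12}>0.
\]
This proves \eqref{two}, hence i).

For ii), keep $s=5/7$. We have $n^{n-1}/(n-1)!=n^n/n! \ge e^{n-1}/\sqrt n$, while
\[
\coef_{n-1}(\varphi_\infty^{n+2}) \le \varphi_\infty(s)^{n+2}s^{1-n}=\frac{g^2}s \Big(\frac e\kappa\Big)^n.
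\]
We conclude because $eg^2/s<6$.

For iii), set $q=\kappa\,(20/21)^2$. We need $q^{2n}>n/49$. Now $q^2>e^{0.008}$, and $e^y \ge ey$ for all real $y$. So $q^{2n}>0.008\,e\,n>n/49$.
\end{proof}

\subsection{The class of a supernatural bundle}

Let $n \ge 2$ and let $\cE$ be a supernatural bundle of rank $r$, twisted so that $z_1=-1$. Write $z_j=-j-m_j$, so that $0=m_1 \le \cdots \le m_n=a$, with $a$ as in Lemma \ref{key}. Assume $a \ge 1$ and set
\[
L=z_1-z_n=a+n-1, \qquad \mu=\frac 1n \sum_i m_i, \qquad x_i=m_i-\mu.
\]
Then $0<\mu<a$, $\sum x_i=0$ and $\sum x_i^2=\nu$. We write $(\mu)_k=\mu(\mu+1)\cdots(\mu+k-1)$. The sums in the next lemma are the shifted elementary symmetric functions of \cite{OO}.

\begin{lemma}\label{super}
We have $[\cE]=r\sum_{k=0}^n \gamma_k u^k$, where
\begin{equation}\label{gamma}
\gamma_k=\frac{(n-k)!}{n!}\sum_{i_1<\cdots<i_k}\ \prod_{j=1}^k(m_{i_j}+j-1).
\end{equation}
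For all $k$ we have $0 \le \gamma_k \le (\mu)_k/k!$. If moreover $k \ge 1$ and $kL \ge n(\mu+k-1)$, then
\begin{equation}\label{gain}
\gamma_k \le (n+1)\exp\Big(-\frac{\nu}{4L^2}\Big)\frac{(\mu)_k}{k!}.
\end{equation}
\end{lemma}

\begin{proof}
The Hilbert polynomial of $\cE$ is $\frac r{n!}\prod_i(t+i+m_i)$. By \eqref{basis}, the first claim amounts to
\[
\prod_{i=1}^n(t+i+m_i)=\sum_{k=0}^n (t+1)_{n-k}\sum_{i_1<\cdots<i_k}\ \prod_{j=1}^k(m_{i_j}+j-1).
\]
This follows by induction on $n$: multiply the $k$-th summand for $n-1$ by $t+n+m_n=(t+n-k)+(m_n+k)$.

Clearly $\gamma_k \ge 0$ and $\gamma_0=1$. Fix $k \ge 1$, and put
\[
\theta=\frac 1k\sum_{j=0}^{k-1}\frac 1{\mu+j}, \qquad y_i=1+\theta x_i.
\]
Since $\theta \le 1/\mu$, the $y_i$ are non-negative, and their mean is $1$. For $p \le p'$ and $q \le q'$ one has $(p+q)(p'+q') \le (p+q')(p'+q)$. So the product in \eqref{gamma} does not decrease if we permute the shifts $0,\ldots,k-1$. Take the geometric mean over the $k$ cyclic permutations, then apply the inequality of arithmetic and geometric means. With $I=\{i_1,\ldots,i_k\}$, we get
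\[
\prod_{j=1}^k(m_{i_j}+j-1) \le \prod_{i \in I}\prod_{j=0}^{k-1}(m_i+j)^{1/k}
=(\mu)_k\prod_{i \in I}\prod_{j=0}^{k-1}\Big(1+\frac{x_i}{\mu+j}\Big)^{1/k}
\le (\mu)_k\prod_{i \in I}y_i.
\]
Hence $\gamma_k \le A\,(\mu)_k/k!$, where $A=\sigma_k(y_1,\ldots,y_n)/\binom nk$ and $\sigma_k$ is the $k$-th elementary symmetric function. Maclaurin's inequality gives $A \le 1$.

Now let $p=k/n$. The term $\binom nk p^k(1-p)^{n-k}$ is the largest one in the expansion of $(p+(1-p))^n$, so it is at least $1/(n+1)$. Therefore
\[
\frac A{n+1} \le \sigma_k(y_1,\ldots,y_n)\,p^k(1-p)^{n-k} \le \prod_i(1-p+py_i)=G(p\theta),
\]
where $G(\alpha)=\prod_i(1+\alpha x_i)$. The function $G$ is non-increasing on $[0,1/\mu]$, because $\log G$ is concave with zero derivative at $0$. If $kL \ge n(\mu+k-1)$, then $p\theta \ge 1/L$, so $G(p\theta) \le G(1/L)$. Finally $|x_i| \le L$, and $1+y \le \exp(y-y^2/4)$ for $|y| \le 1$. This gives $G(1/L) \le \exp(-\nu/4L^2)$, hence \eqref{gain}.
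\end{proof}

\subsection{Ulrich bundles from Grassmannians}

\begin{lemma}\label{grass}
Let $k,l$ be positive integers with $kl \ge n$. Then
\[
\uc(X^n_d) \le d^{\,kl-n}\, k^{kl}\, (dl)^{\binom k2}\, d^{\binom l2}.
\]
\end{lemma}

\begin{proof}
Let $Y$ be the Grassmannian of $k$-planes in $\CC^{k+l}$, with tautological sub-bundle $\cS$, quotient bundle $\cQ$ and $\cO_Y(1)=\det \cS^\vee$. Put $\rho=(k+l-1,\ldots,1,0)$ and define $\alpha \in \ZZ^k$ and $\beta \in \ZZ^l$ by
\[
(\alpha;\beta)+\rho=\big((k-1)dl,\ldots,dl,0\,;\,-d,-2d,\ldots,-ld\big).
\]
Both $\alpha$ and $\beta$ are non-increasing, so the Schur functors define a bundle $\cU=\Sigma^\alpha\cS^\vee \otimes \Sigma^\beta\cQ^\vee$. By Weyl's dimension formula its rank is $(dl)^{\binom k2}d^{\binom l2}$.

Twisting by $\cO_Y(t)$ adds $t$ to the first $k$ entries. By Bott's theorem \cite[Corollary 4.1.9]{weyman}, $H^*(\cU(t))=0$ if the resulting sequence has a repetition. This happens for $t=-d(il+j)$ with $0 \le i<k$ and $1 \le j \le l$, that is, for $t=-d,-2d,\ldots,-kld$. So $\cU$ is Ulrich for $\cO_Y(d)$.

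The degree of $Y$ is the number of standard tableaux on a rectangle with $k$ rows and $l$ columns. A tableau is determined by the row in which each entry lies, so this degree is at most $k^{kl}$. A finite linear projection $Y \to \PP^{kl}$ now proves the lemma for $n=kl$.

Finally, for $m \ge 2$, an Ulrich bundle on $X^m_d$ restricts to an Ulrich bundle for $\cO(d)$ on a smooth hypersurface of degree $d$ in $\PP^m$. Projecting this hypersurface to $\PP^{m-1}$, we get $\uc(X^{m-1}_d) \le d \uc(X^m_d)$. Apply this $kl-n$ times.
\end{proof}

\subsection{An equivariant matrix over the exterior algebra}

Let $V_p$ be the irreducible representation of $\SL_2$ of dimension $p+1$. A basis $v_0,\ldots,v_p$ of $V_p$ is called standard if $v_i$ has weight $p-2i$ and the raising and lowering operators act by
\[
\mathsf{e}\,v_i=v_{i-1}, \qquad \mathsf{f}\,v_i=(i+1)(p-i)\,v_{i+1}.
\]
Fix standard bases $x_0,\ldots,x_5$ of $V_5$ and $y_0,y_1,y_2$ of $V_2$. They give rational structures to all the spaces below. Let $\Lambda$ be the exterior algebra of $V_5$ and write $x_{ij}=x_i \wedge x_j$, and so on. We have $\Lambda^2 \simeq V_8 \oplus V_4 \oplus V_0$. The summand $V_0$ is spanned by the symplectic form $\omega=x_{05}-x_{14}+x_{23}$, and $V_4$ has the standard basis
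\begin{gather*}
b_0=x_{03}-x_{12}, \qquad b_1=2x_{04}-x_{13}, \qquad b_2=\tfrac 13(5x_{05}+x_{14}-4x_{23}),\\
b_3=\tfrac 13(5x_{15}-4x_{24}), \qquad b_4=\tfrac 13(5x_{25}-9x_{34}).
\end{gather*}
For $\lambda \in \CC$, consider the symmetric matrix
\[
M=(M_{ij})_{0 \le i,j \le 2}=
\begin{pmatrix} b_0&b_1&b_2\\ b_1&2b_2&3b_3\\ b_2&3b_3&6b_4\end{pmatrix}
+\Big(\lambda-\frac 53\Big)\begin{pmatrix} 0&0&\omega\\ 0&-\omega&0\\ \omega&0&0\end{pmatrix}.
\]
Its two summands represent the equivariant maps from $V_2 \otimes V_2$ to $V_4$ and to $V_0$. The entries involving $\lambda$ are
\[
M_{02}=\lambda x_{05}+(2-\lambda)x_{14}+(\lambda-3)x_{23}, \qquad
M_{11}=(5-\lambda)x_{05}+(\lambda-1)x_{14}-(\lambda+1)x_{23}.
\]
The matrix $M$ defines an equivariant $\Lambda$-linear map
\[
\psi : \Lambda \otimes V_2 \to \Lambda \otimes V_2^\vee, \qquad \sum_i a_i \otimes y_i \mapsto \Big(\sum_i a_iM_{ij}\Big)_{j=0,1,2}.
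\]
Let $K_p$ be the kernel of $\psi$ on $\Lambda^p \otimes V_2$. From now on, $\lambda=(5+\sqrt{145})/2$, so $\lambda^2-5\lambda-30=0$.

\begin{lemma}\label{matrix}
We have $K_0=K_1=0$ and $K_2 \simeq V_6$. The multiplication map $\Lambda^1 \otimes K_2 \to K_3$ is injective.
\end{lemma}

\begin{proof}
Write $\psi=\psi'+\lambda\psi''$, with $\psi'$ and $\psi''$ defined over $\QQ$. The map $\psi''$ is multiplication by $\omega$, tensored with an isomorphism $V_2 \to V_2^\vee$. So it is injective on $\Lambda^p \otimes V_2$ for $p \le 2$. Since $\lambda$ is irrational, $K_p$ contains no non-zero rational vector for $p \le 2$. In particular it contains no summand that has multiplicity one in $\Lambda^p \otimes V_2$. Now
\[
\Lambda^1 \otimes V_2 \simeq V_7 \oplus V_5 \oplus V_3, \qquad
\Lambda^2 \otimes V_2 \simeq V_{10} \oplus V_8 \oplus V_6^{\oplus 2} \oplus V_4 \oplus V_2^{\oplus 2}.
\]
So $K_0=K_1=0$, and only $V_6$ and $V_2$ can appear in $K_2$.

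The highest weight vectors of weight $6$ are spanned by
\[
v'=(5x_{12}-3x_{03}) \otimes y_0-2x_{02} \otimes y_1+2x_{01} \otimes y_2, \qquad v''=b_0 \otimes y_0.
\]
The three components of $\psi(v'+\lambda v'')$ are
\begin{align*}
&\big((8-2\lambda)-2+(2\lambda-6)\big)x_{0123}, \\
&\big((10-2\lambda)+(2\lambda-2)-8\big)x_{0124},\\
&\big((\lambda-2)(\lambda-3)-36\big)x_{0134}-\big(\lambda(\lambda-5)-30\big)x_{0125}.
\end{align*}
They all vanish. On the other hand $\psi(v'') \ne 0$, as $v''$ is rational. So $V_6$ appears exactly once in $K_2$.

The highest weight vectors of weight $2$ are spanned by $\omega \otimes y_0$ and $b_2 \otimes y_0-b_1 \otimes y_1+b_0 \otimes y_2$. Apply $\psi$ to each of them, and record the coefficient of $x_{0134}$ in the component $j=0$ and that of $x_{0145}$ in the component $j=2$. We get the two rows of
\[
\begin{pmatrix} 1 & 2-2\lambda \\ \lambda+\frac 53 & \frac 13(40-4\lambda)\end{pmatrix}.
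\]
The determinant is $2\lambda^2+10 \ne 0$. Thus $K_2 \simeq V_6$.

Let $v_0,\ldots,v_6$ be a standard basis of $V_6$. Let $\iota',\iota'' : V_6 \to \Lambda^2 \otimes V_2$ be the equivariant maps sending $v_0$ to $v'$ and $v''$. They are defined over $\QQ$, and $K_2$ is the image of $\iota'+\lambda\iota''$. The representation $V_5 \otimes V_6$ is multiplicity-free, with highest weight vectors $\sum_{i=0}^m(-1)^i x_{m-i} \otimes v_i$ for $0 \le m \le 5$. Using again that $\lambda$ is irrational, it is enough to check that $\sum_{i=0}^m(-1)^ix_{m-i}\,\iota''(v_i) \ne 0$ for each $m$.

The $y_0$-component of $\mathsf{f}^i v''$ is $\mathsf{f}^i b_0$. So that of $\iota''(v_i)$ is $\frac 1{30}(6-i)(5-i)\,b_i$ for $i \le 4$, and zero for $i=5$. Hence the $y_0$-component of our sum is
\[
x_mb_0-\tfrac 23x_{m-1}b_1+\tfrac 25x_{m-2}b_2-\tfrac 15x_{m-3}b_3+\tfrac 1{15}x_{m-4}b_4,
\]
where $x_j=0$ for $j<0$. The following table gives a non-zero coefficient of this element for each $m$.
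\[
\begin{array}{c|cccccc}
m & 0&1&2&3&4&5\\ \hline
\mbox{monomial} & x_{012}&x_{013}&x_{014}&x_{015}&x_{025}&x_{035}\\
\mbox{coefficient} & -1&-1/3&22/15&-1&-5/9&1/3
\end{array}
\]
The lemma is proved.
\end{proof}

Consider the graded $\Lambda$-module $N=(\Lambda \otimes V_2)/\ker(\psi)$, which lives in degrees $0,\ldots,4$. As $M$ is symmetric, the formula $\langle a,a'\rangle=\sum a_ia'_jM_{ij}$ defines perfect pairings $N_p \times N_{4-p} \to \Lambda^6 \simeq \CC$. Multiplication by an element of $V_5$ is self-adjoint up to sign. By Lemma \ref{matrix} and this duality, $N_0,\ldots,N_4$ have dimensions $3,18,38,18,3$.

Let $\PP^5$ be the space of lines in $V_5$. Multiplication by the tautological vector gives a complex $\cN$ with $\cN^i=N_{i+2} \otimes \cO_{\PP^5}(i)$, namely
\[
\cN : \quad \cO_{\PP^5}(-2)^{\oplus 3} \to \cO_{\PP^5}(-1)^{\oplus 18} \to \cO_{\PP^5}^{\oplus 38} \to \cO_{\PP^5}(1)^{\oplus 18} \to \cO_{\PP^5}(2)^{\oplus 3}.
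\]
After adjusting signs, the pairings give $\cN \simeq \cN^\vee$.

\begin{lemma}\label{complex}
We have $\RG(\cN(t))=0$ for $t \in \{1,-1,-3,-5,-7\}$.
\end{lemma}

\begin{proof}
Since $\cN$ is self-dual, Serre duality exchanges $t$ and $-6-t$. So we may assume $t \in \{1,-1,-3\}$. Then the terms of $\cN(t)$ have no higher cohomology, and $\RG(\cN(t))$ is the complex of global sections. Its dual has terms $N_{t+2-i} \otimes D^iV_5$, where $D^i$ is the divided power. This is the part of degree $t+2$ of the tensor product of $N$ with the Cartan resolution $\Lambda \otimes D^\bullet V_5$ of $\CC$, see \cite[\S 2]{EFS}. So we must show that $\Tor^\Lambda_*(N,\CC)$ vanishes in degrees $-1$, $1$ and $3$.

Let $F_\bullet$ be the minimal free resolution of $N$. The module $F_0=\Lambda \otimes V_2$ is generated in degree $0$. We have $\dim K_3=60-18=42$, so the injection $\Lambda^1 \otimes K_2 \to K_3$ of Lemma \ref{matrix} is bijective. Hence the generators of $F_1$ have degree $2$ or degree at least $4$, and $F_1 \to F_0$ is injective in degrees at most $3$. It follows that $F_i$ is generated in degrees at least $4$ for $i \ge 2$. So no $F_i$ has a generator of degree $-1$, $1$ or $3$.
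\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{main-1}]
Let $\cU$ be an Ulrich bundle of rank $r$ on $X^n_d$. By Serre duality, $\cU'=\cU^\vee((n+1)(d-1))$ is also Ulrich. Lemma \ref{class} gives
\[
\chi(\cU \otimes \cU^\vee(nd-n-1))=\chi(\cU \otimes \cU'(-d))=r^2d^n\coef_n(\varphi_d^{n+1}).
\]
The bundle $\cU$ is supernatural with $a=(n-1)(d-1)$, and $nd-n-1 \ge a-1$. So Lemma \ref{key} yields
\[
r^2d^n\coef_n(\varphi_d^{n+1}) \ge \binom{nd-1}n.
\]
By Lemma \ref{estimate} we get $r^2>R_n$, hence $r>\frac 17(\frac{21}{20})^n$.

For the linear bound, let $h$ be the hyperplane class and $c=(n+1)(d-1)/2$. By Lemma \ref{class} and Euler's product for $\sinh$, used as in \cite{LRT}, we have modulo $h^{n+1}$
\[
\frac 1r\,e^{-c h}\ch(\cU)=\left(\frac{d\sinh(h/2)}{\sinh(dh/2)}\right)^{n+1}
=\prod_{k \ge 1,\ d \nmid k}\left(1+\frac{d^2h^2}{4\pi^2k^2}\right)^{-n-1}.
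\]
The function $(1+b^2h^2)^{-1}$ is the characteristic function of a Laplace random variable of variance $2b^2$. So the product is the characteristic function of a convergent sum $Y$ of independent Laplace variables. The real random variable $Y$ has a density and moments of all orders.

Write the Chern polynomial of $\cU$ as $\prod_{j=1}^r(1+(c+\sqrt{-1}\,\eta_j)h)$, with $\eta_j \in \CC$. Comparing coefficients above, we see that $\frac 1r\sum_jf(\eta_j)$ is the expectation of $f(Y)$, for every polynomial $f$ of degree at most $n$. If $2r \le n$, we may take $f(y)=\prod_j(y-\eta_j)(y-\bar\eta_j)$. Then the sum is zero and the expectation is positive, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-2}]
Fix a finite map $\pi : X \to \PP^n$ with $\pi^*\cO_{\PP^n}(1) \simeq \cO_X(H)$, of degree $\delta=H^n$, and a smooth divisor $Z \in |H|$. Let $\cU$ be Ulrich of rank $r$ for $dH$. Then so is $\cU'=\cU^\vee \otimes \omega_X((n+1)dH)$. Put $\cG=\cU \otimes \cU'$. All the error terms below depend only on $(X,H,\pi,Z)$ and $d$, and not on $\cU$.

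We first prove a vanishing. By Lemma \ref{key}, applied to $\pi_*\cU$ and $\pi_*\cU'$, the bundles $\cU(tH)$ and $\cU'(tH)$ have no higher cohomology for $t \ge -d$. Let $\Delta \subset X \times X$ be the diagonal. Choose once and for all an exact sequence
\[
\cP_{2n} \to \cdots \to \cP_0 \to \cO_\Delta \to 0,
\]
where $\cP_j$ is a direct sum of copies of $\cO_X(-c_jH) \boxtimes \cO_X(-c_jH)$, and let $c=\max_j c_j$. Tensor it with $\cU(tH) \boxtimes \cU'(t'H)$, for $t,t' \ge c-d$. By the K\"unneth formula, the terms coming from the $\cP_j$ have no higher cohomology. Hence $\cG(tH)$ has no higher cohomology for $t \ge 2c-2d$.

If $d \ge 2c+1$, this applies to $t=-d$ and $t=-d-1$, so $\cG(-dH)|_Z$ has no higher cohomology. The identity of $\cU$ makes $\omega_X(ndH)$ a sub-bundle of $\cG(-dH)$. Therefore
\begin{equation}\label{lower}
\chi(\cG(-dH)|_Z) \ge h^0(\omega_X(ndH)|_Z)=\delta d^{n-1}\left(\frac{n^{n-1}}{(n-1)!}+o(1)\right).
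\end{equation}

Next we compute the left-hand side. Let $\alpha$ and $\beta$ be homogeneous algebraic classes on $X$ whose codimensions add up to less than $n$. By assumption one of them is pulled back from $\PP^n$, so $\delta\,\pi_*(\alpha\beta)=\pi_*(\alpha)\pi_*(\beta)$. Thus $\delta^{-1}\pi_*$ is a ring homomorphism from the algebraic classes on $X$ to $\QQ[h]/(h^n)$. By Grothendieck--Riemann--Roch, $\ch(\pi_*\cE)=\pi_*(\ch(\cE)\vartheta)$ for any bundle $\cE$ on $X$, where $\vartheta=\td(X)/\pi^*\td(\PP^n)$ is algebraic. We deduce that, in $K(\PP^n)_\QQ$,
\[
[\pi_*\cG]\,[\pi_*\cO_X] \equiv [\pi_*\cU]\,[\pi_*\cU']=\delta^2r^2\varphi_d^{2n+2} \pmod{u^n},
\]
where the equality is Lemma \ref{class}. Write $\delta u/[\pi_*\cO_X]=\sum_{k=1}^n\tau_ku^k$. The numbers $\tau_k$ do not depend on $d$, and $\tau_1=1$. Using \eqref{chi} and $u=w\varphi_d/d$, we find
\begin{align*}
\chi(\cG(-dH)|_Z)&=\chi\big(u\,[\pi_*\cG]\,[\cO_{\PP^n}(-d)]\big)
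=\delta r^2\sum_{k=1}^n\tau_k\,d^{n-k}\coef_{n-k}(\varphi_d^{n+1+k})\\
&=\delta r^2d^{n-1}\big(\coef_{n-1}(\varphi_\infty^{n+2})+o(1)\big).
\end{align*}
Compare this with \eqref{lower}. The strict inequality ii) of Lemma \ref{estimate} gives $r^2>R_n$ for all large $d$, and we conclude by iii) of the same lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-3}]
We may assume $z_1=-1$, and we use the notation of Lemma \ref{super}. If $a=0$, then $\nu=0$ and there is nothing to prove, so let $a \ge 1$. The bundle $\cF=\cE^\vee(a)$ is supernatural with roots $-j-m'_j$, where $m'_j=a-m_{n+1-j}$. It has the same $a$, $L$ and $\nu$ as $\cE$, while $\mu$ is replaced by $a-\mu$. Write $[\cF]=r\sum \gamma'_lu^l$. By \eqref{basis}, $\chi(\cE \otimes \cF(-1))$ is the coefficient of $u^n$ in $[\cE][\cF]$. So Lemma \ref{key}, for $t=a-1$, reads
\begin{equation}\label{convolution}
r^2\sum_{j+l=n}\gamma_j\gamma'_l \ge \frac{(a)_n}{n!}.
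\end{equation}

Let $j+l=n$. We claim that \eqref{gain} applies to $\gamma_j$ or to $\gamma'_l$. This is clear if $j=n$ or $l=n$. Otherwise, if the claim failed we would have $jL<n(\mu+j-1)$ and $lL<n(a-\mu+l-1)$. Adding these gives $L<a+n-2$, which is false. Hence, by Lemma \ref{super} and the Chu--Vandermonde identity,
\[
\sum_{j+l=n}\gamma_j\gamma'_l \le (n+1)e^{-\nu/4L^2}\sum_{j+l=n}\frac{(\mu)_j}{j!}\,\frac{(a-\mu)_l}{l!}=(n+1)e^{-\nu/4L^2}\,\frac{(a)_n}{n!}.
\]
Together with \eqref{convolution}, this proves i).

In case ii) we have $m_1=\cdots=m_k=0$ and $m_{k+1}=\cdots=m_n=a$. By \eqref{gamma}, $\gamma_j=0$ for $j>n-k$ and $\gamma'_l=0$ for $l>k$, while
\[
\gamma_{n-k}=\frac{k!}{n!}\,(a)_{n-k}, \qquad \gamma'_k=\frac{(n-k)!}{n!}\,(a)_k.
\]
So \eqref{convolution} becomes
\[
r^2 \ge \binom nk\frac{(a)_n}{(a)_k\,(a)_{n-k}} \ge \binom nk. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-4}]
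For i), put $\varepsilon=\sqrt{\log d/\log n} \le 1$. Apply Lemma \ref{grass} with $k=\lceil\sqrt{\varepsilon n}\,\rceil$ and $l=\lceil n/k\rceil$. We have $k \le 2\sqrt{\varepsilon n}$, $l \le \min(n,2\sqrt{n/\varepsilon})$ and $n \le kl<n+k$. Hence, with absolute implied constants,
\[
(kl-n)\log d+kl\log k \le \frac n2\log n+O(n), \qquad
\binom k2\log(dl)+\binom l2\log d=O(\varepsilon n\log n).
\]
Since $\varepsilon\log n=\sqrt{\log n\log d} \ge \log 2$, this proves i).

For ii), an Ulrich bundle $\cU$ of rank $r$ on $X^5_2$ has $\chi(\cU(1))=\frac r{5!} \cdot 3 \cdot 5 \cdot 7 \cdot 9 \cdot 11=\frac{693}8r$. So $8$ divides $r$, as noted in \cite{FP}. It remains to construct one of rank $8$.

Let $f : \PP^5 \to \PP^5$ be the finite map that squares the coordinates. By Lemma \ref{complex}, the complex $f_*(\cN(3))$ has no hypercohomology after twisting by $\cO_{\PP^5}(-j)$, for $1 \le j \le 5$. By Beilinson's theorem \cite{beilinson}, $\cO_{\PP^5},\ldots,\cO_{\PP^5}(5)$ is a full exceptional collection. So, in the derived category, $f_*(\cN(3))$ is a direct sum of shifts of $\cO_{\PP^5}$.

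Let $\cH^i$ be the cohomology sheaves of $\cN$. As $f_*$ is exact, each $f_*(\cH^i(3))$ is a trivial bundle. So $\cH^i(3)$ is either zero or a maximal Cohen--Macaulay sheaf, hence a vector bundle, which is then Ulrich on $X^5_2$. In particular $8$ divides $\rk(\cH^i)$, and $c_1(\cH^i)=0$ by Lemma \ref{class}.

The sheaves $\cH^{-2}$ and $\cH^2$ have rank at most $3$, so they vanish. Then $\cC=\coker(\cN^{-2} \to \cN^{-1})(1)$ is globally generated with $c_1(\cC)=3$. It contains $\cH^{-1}(1)$, whose first Chern class equals $\rk(\cH^{-1})$. The quotient is globally generated, so its first Chern class is non-negative. Hence $\rk(\cH^{-1}) \le 3$, and $\cH^{-1}=0$. Since $\cN$ is self-dual, $\cH^1$ has the same rank as $\cH^{-1}$, so it vanishes too. Therefore
\[
\rk(\cH^0)=3-18+38-18+3=8,
\]
and $\cH^0(3)$ is the required Ulrich bundle.
\end{proof}

\end{document}
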